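# Sharp error rates for the Benjamini–Hochberg and Simes procedures under arbitrary Gaussian dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lei conjectured that the worst-case false discovery rate of the Benjamini–Hochberg procedure over all Gaussian models is asymptotic to $cq\sqrt{\log(1/q)}$, with an explicit constant $c$. The best general upper bound was of order $q\log(1/q)$. We prove that every Gaussian model obeys the conjectured bound, with the conjectured constant, at all but a vanishing fraction of levels. In particular, the conjecture holds once the level is randomized by a factor $1+o(1)$. We also prove, with no exceptional levels, that the worst-case size of the Simes test over all dimensions and all correlation matrices is $q(1+o(1))$. The best previous bounds were $eq$ for two-sided and $2eq$ for one-sided tests.

## 1. Introduction

Let $X\sim N(\theta,\Sigma)$ in $\mathbb R^m$, where $\Sigma$ is any correlation matrix, possibly singular. We call $(m,\theta,\Sigma)$ a *model*. One-sided tests of $\theta_j\le0$ use $p_j=\bar\Phi(X_j)$, and two-sided tests of $\theta_j=0$ use $p_j=2\bar\Phi(|X_j|)$.

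The Benjamini–Hochberg (BH) procedure [1] at level $q$ rejects the $k$ smallest $p$-values, where $k$ is the largest index with $p_{(k)}\le qk/m$. Write $\mathrm{FDR}(q)$ for the expectation of its false discovery proportion (FDP). When all nulls are true, $\mathrm{FDR}(q)$ is the size of the Simes test [13]. Throughout,

$$L=\log(1/q),\qquad c=\frac1{\sqrt\pi}\ \text{ (one-sided)},\qquad c=\frac1{2\sqrt\pi}\ \text{ (two-sided)}.$$

### Previous results

**BH.** Benjamini and Yekutieli [2] proved $\mathrm{FDR}(q)\le q\sum_{k\le m}1/k$. Dobriban [5] showed that $\mathrm{FDR}(q)>q$ is possible for two-sided Gaussian tests. Lei [6] constructed models with $\mathrm{FDR}(q)\ge(c+o(1))q\sqrt L$, proved this sharp for one-factor models, and conjectured that it is sharp over all models.

Shang and Guo [12] gave dimension-free bounds under correlation decay. Wei [15] proved Lei's bound for models with $o(\sqrt L/\log L)$ common factors. For unrestricted models the best dimension-free bound is also Wei's. It is $u(1+\log(1/u))$, with $u=eq$ for two-sided and $u=2eq$ for one-sided tests.

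**Simes.** The size is $q$ under independence [13] and at most $q$ under certain positive dependence conditions [11]. It can exceed $q$ for one-sided tests [10].

For one-sided tests it is at most $q+o(q)$ for fixed $\Sigma$ [4], and uniformly in $\Sigma$ for fixed $m$ [8]. For two-sided tests, Zhang [16] proved that it is at most $q$ below a cutoff depending on $m$, and for large $m$ under sparsity or block conditions. The best bounds uniform in both $m$ and $\Sigma$ are Wei's $eq$ and $2eq$. Wei asks whether the two-sided constant can be reduced to one.

### New results

Below, $C$ denotes absolute constants, and $q\le q_0$ for a sufficiently small absolute constant $q_0$.

**Theorem 1.** *(a) Every model satisfies*

$$\int_0^1\left(\frac{\mathrm{FDR}(qe^{-\ell})}{qe^{-\ell}}-c\sqrt L\right)_+d\ell\ \le\ CL^{1/3}\log L .$$

*(b) Some model satisfies $\mathrm{FDR}(q')/q'\ge c\sqrt L-2$ for all $q'\in[q/e,q]$.*

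Thus, in any model, the set of $\ell\in[0,1]$ where the ratio exceeds $(c+\delta)\sqrt L$ has measure at most $C\delta^{-1}L^{-1/6}\log L$. Averaging over $\ell\le L^{-1/7}$ gives the following.

**Corollary.** *Run BH at level $q\exp(-L^{-1/7}U)$, where $U$ is uniform on $[0,1]$ and independent of the data. Its worst-case FDR over all models is $(c+o(1))\,q\sqrt{\log(1/q)}$.*

**Theorem 2.** *For every $m$ and $\Sigma$, the one- or two-sided Simes test at level $q$ has size at most*

$$q+Cq^{3/2}\sqrt{\log\log(1/q)} .$$

Independence gives size $q$, so this settles the worst-case size to first order. By closed testing, the same bound holds for the familywise error rates of the Hochberg and Hommel procedures.

Moreover, $\mathrm{FDP}\ge x$ forces the Simes test of the true nulls to reject at level $q/x$ [14]. Integrating over $x$ gives $\mathrm{FDR}(q)\le qL+Cq$ at every fixed level, which removes Wei's factors $e$ and $2e$.

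**What is not proved.** Lei's conjecture as literally stated concerns one fixed level. Theorem 1 does not exclude a model finely tuned to that level; see the remark in Section 6. Theorem 2 does not give the exact two-sided Simes inequality. The constants are not optimized and give no numerical guarantee at $q=0.05$.

### Method

Our argument resembles in outline Liu's calibration theory for heavy-tailed combination tests [7]. After exact standardization to the index-one Pareto scores $1/p_j$, the leading term is linear in the margins and does not depend on the dependence structure. The remaining error is a sum of signed boundary increments, and one asks whether these are integrable across scales or accumulate critically.

The second-order theorems of [7] are fixed-dimensional. Here (2) is the linear identity and (3) is the sum of increments. Critical accumulation in (3) is the source of the classical factor $\log m$. We show that each Gaussian null matters on only $O(\log L)$ dyadic scales, and that the leading contribution comes from $O(L^{1/3})$ common directions.

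## 2. Preliminaries

**Reduction.** At levels below $1/2$, two-sided BH on $X$ coincides with one-sided BH on the $2m$ statistics $(X,-X)$. We therefore treat one-sided BH, counting a rejection as false if it lies in a given nonempty set $H$ of indices with $\theta_i\le0$.

Write $X_j=\theta_j+Z_j$ and $Z_j=\langle u_j,G\rangle$, where $|u_j|=1$ and $G$ has the standard Gaussian law $\gamma$ on $\mathbb R^n$, $n\ge2$. In the two-sided case the vectors $u_i$, $i\in H$, come in antipodal pairs. Events are identified with subsets of $\mathbb R^n$, and $\varphi$ is the standard normal density.

**Scores.** The log-Pareto score $s(x)=-\log\bar\Phi(x)$ is increasing and convex. For $x\ge0$,

$$x\le s'(x)\le x+1,\qquad x^2/2\le s(x)\le x^2/2+\log(C(1+x)).$$

Put $t=s^{-1}$ and

$$F(y)=\frac1m\#\{j:s(X_j)\ge y\},\qquad N(y)=\frac{e^y}m\#\{i\in H:s(Z_i)\ge y\},$$

$$\psi(y)=\log\sup_{z\le y}qe^zF(z).$$

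The function $\psi$ is continuous and nondecreasing, and $\psi(y)\le y-L$. If BH at level $qe^{-\ell}$, $\ell\in[0,1]$, makes $k\ge1$ rejections, then $Y=\log(me^\ell/(qk))$ satisfies

$$\psi(Y)=\ell,\qquad \mathrm{FDP}/(qe^{-\ell})\le N(Y)\wedge e^{L+1}.\tag{1}$$

For $y>0$ let $Q^i_y=\gamma(\,\cdot\mid Z_i\ge t(y))$. Then

$$E[N(y)1_A]=\frac1m\sum_{i\in H}Q^i_y(A).\tag{2}$$

For thresholds $y_1<y_2<\cdots$, decreasing sets $K_k$, and a finite interval $W$ of indices, summation by parts as in [2] gives

$$\sum_{k\in W}Q^i_{y_k}(K_{k-1}\setminus K_k)\le1+\sum_{k\in W,\ k<\max W}\big[Q^i_{y_{k+1}}(K_k)-Q^i_{y_k}(K_k)\big].\tag{3}$$

For $y<y'$ we couple the laws of $Z_i$ under $Q^i_y$ and $Q^i_{y'}$ as $x=t(y+\mathcal E)$ and $x'=t(y'+\mathcal E)$, with $\mathcal E$ standard exponential. Since $t$ is concave,

$$0\le x'-x\le t(y')-t(y).\tag{4}$$

**Gaussian facts.** For fixed $i$, write $g_A(x)=P(G\in A\mid Z_i=x)$, the Gaussian measure of a slice of $A$.

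**(G1)** If $(1-\lambda)A+\lambda B\subset D$ for Borel sets, then

$$\Phi^{-1}(\gamma(D))\ge(1-\lambda)\Phi^{-1}(\gamma(A))+\lambda\Phi^{-1}(\gamma(B)).$$

This is the Ehrhard–Borell inequality [3]. The same holds with $\log$ in place of $\Phi^{-1}$, also for finitely many sets [9]. Both forms apply to the slices $g_D((1-\lambda)x'+\lambda x'')$, $g_A(x')$ and $g_B(x'')$. In particular, if $A$ is symmetric and convex, then $g_A$ is even, log-concave and nonincreasing on $[0,\infty)$.

**(G2)** By the Neyman–Pearson lemma, $\Phi^{-1}(\gamma(A))\ge\Phi^{-1}(\gamma(A-v))-|v|$.

**(G3)** If $\gamma(B)>e^{-d^2/2}$, there are $x_0$ and $z_0\le0$ with $x_0^2+z_0^2\le d^2$ and $g_B(x_0)\ge\Phi(z_0)$. Indeed, the planar set $\{(x,z):\Phi(z)\le g_B(x)\}$ has Gaussian measure $\gamma(B)$, while the exterior of the disc of radius $d$ has measure $e^{-d^2/2}$.

## 3. Each null matters on few scales

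Let $S_i=-\log(2\bar\Phi(|Z_i|))$. This is a standard exponential variable and an even convex function of $G$. For $y\ge0$, let $P^i_y$ have density $e^y(S_i-y)_+$ with respect to $\gamma$.

Under $P^i_y$, the variable $S_i-y$ has the Gamma(2) law. By (G1), $P^i_y(B)$ is therefore nonincreasing in $y$ for symmetric convex $B$. Also,

$$1\{s(Z_i)\ge y\}\le(S_i-(y-2))_+.\tag{5}$$

The next lemma localizes Wei's maximal inequality [15], by the same argument.

**Lemma 1.** *Let $I_i\subset[0,\infty)$ be intervals, let $B$ be symmetric and convex, and let $b>0$. Put*

$$V(y)=\frac{e^y}m\sum_{i\in H}1\{y\in I_i\}(S_i-y)_+,\qquad A=\{\sup_yV(y)>b\}.$$

*Then*

$$b\,\gamma(A\cap B)\le\frac1m\sum_{i:\,I_i\ne\emptyset}\Big[\sup_{y\in I_i}P^i_y(B)-\inf_{y\in I_i}P^i_y(B\setminus A)\Big].$$

*Proof.* Fix $y_1<\dots<y_k$. The sets $B_j=B\cap\{V(y_l)\le b\text{ for all }l\le j\}$ are symmetric and convex and contain $B\setminus A$. We have

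$$b\,\gamma(B\setminus B_k)\le\sum_jE[V(y_j);B_{j-1}\setminus B_j]=\frac1m\sum_i\sum_{j:\,y_j\in I_i}\big[P^i_{y_j}(B_{j-1})-P^i_{y_j}(B_j)\big].$$

Since $P^i_{y_{j+1}}(B_j)\le P^i_{y_j}(B_j)$, the inner sum telescopes to at most the stated bracket. Let the finite sets increase to a dense set containing the finite endpoints of the intervals. ∎

Define

$$\Theta=\log\sup_{y\in\mathbb R}\frac{e^y}m\sum_{i\in H}(S_i-y)_+=\max_{\emptyset\ne I\subset H}\Big\{\frac1{|I|}\sum_{i\in I}S_i+\log\frac{|I|}m\Big\}-1 .$$

The second form, a maximum over coordinate faces, shows that $\Theta$ is even and convex. In the first form, values $y<0$ give at most the larger of $1$ and the value at $y=0$. So Lemma 1 and (5) give

$$\gamma(\Theta>v)\le e^{-v},\qquad\sup_yN(y)\le e^{\Theta+2}.\tag{6}$$

Put $a=\sqrt{2L}$. In the next lemma, suprema are over $y\ge L/2$.

**Lemma 2.** *There are numbers $\tau_i>0$, $i\in H$, with the following properties.*

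*(a) The part $N^-(y)$ of $N(y)$ from indices with $t(y)\le\tau_i$ satisfies $P(\sup N^->b)\le Cb^{-2}$ for $0<b\le e^{L+1}$.*

*(b) The part $N^+(y)$ from indices with $t(y)\ge L^3\tau_i$ satisfies $P(\sup N^+>1)\le Cq^2$.*

*(c) Let $\Xi$ be a finite set of unit vectors and $\rho_i=\max(\{0\}\cup\{\langle u_i,\xi\rangle:\xi\in\Xi\})$. The part $N^\sharp(y)$ from indices with $\rho_it(y)\ge a+\log L$ satisfies $E[\sup N^\sharp\wedge e^{L+1}]\le C(1+|\Xi|)$.*

*Proof.* Let $D_v=\{\Theta\le v\}$. The set $D_{2L}$ has measure at least $1-q^2$, and $Z_i$ is bounded on it. So there is $x_i>0$ with $g_{D_{2L}}(x_i)\ge1/2>g_{D_{2L}}(2x_i)$. Put $\tau_i=x_i/(3L)$.

In each part we use (5) and apply Lemma 1, with $I_i$ the relevant range of $y-2$. Under $P^i_{y-2}$ we have $|Z_i|\ge t(y)-1\ge t(y)/2$.

(a) Let $1\le v\le L$. Convexity gives $(1-L^{-1})D_v+L^{-1}D_{2L}\subset D_{v+2}$. Also $g_{D_v}(0)\ge\gamma(D_v)\ge\Phi(t(v))$. Apply (G1) to the slices at $0$ and $Lx$. For $|x|\le3\tau_i$ this gives

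$$1-g_{D_{v+2}}(x)\le\bar\Phi\big((1-L^{-1})t(v)\big)\le Ce^{-v}.$$

If $t(y)\le\tau_i$, then $P^i_{y-2}(|Z_i|>3\tau_i)\le e^{-L}$, because $s(3t(y))\ge8y$. Hence $P^i_{y-2}(\Theta>v+2)\le Ce^{-v}$.

Use Lemma 1 with $B=\mathbb R^n$ and $b=e^{v+2}$, noting that $A\subset\{\Theta>v+2\}$. It gives $P(\sup N^->e^{v+4})\le Ce^{-2v}$.

(b) By log-concavity, $g_{D_{2L}}(x)\le(2/3)^{x/(2x_i)}\le q^2$ for $x\ge L^3\tau_i/2$. Use Lemma 1 with $B=D_{2L}$ and $b=e^{-2}$.

(c) Take $B=\{|\langle\xi,G\rangle|\le a\text{ for all }\xi\in\Xi\}$, so that $\gamma(B^c)\le|\Xi|q$. In the relevant range, $P^i_{y-2}(B)\le\bar\Phi(\log L-1)\le1/L$. Thus $P(\sup N^\sharp>b)\le|\Xi|q+e^2/(Lb)$. Integrate over $1\le b\le e^{L+1}$. ∎

## 4. Proof of Theorem 2

We may take $\theta=0$ and $H=\{1,\dots,m\}$. Let $y_1<\dots<y_m$ be the numbers $\log(m/(qj))$, $1\le j\le m$. The test rejects exactly when $N(y_k)\ge1/q$ for some $k$.

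Put $b=\sqrt{(\log L)/q}$ and $B=\{\Theta\le\log b\}$. By (6), $g_B(0)\ge\gamma(B)\ge1-1/b$, and $N\le e^2b$ on $B$. Write $N(y;w)$ for the value of $N(y)$ at $G=w$. Set $K_0=\mathbb R^n$ and

$$K_k=\{w:\ N(y_l;(1-\lambda)w+\lambda w'')<1/q\ \text{ for all }l\le k,\ \lambda\in[0,1],\ w''\in B\}.$$

These sets decrease. They are Borel, since their complements are projections of closed sets. As $B$ is convex,

$$(1-\lambda)K_k+\lambda B\subset K_k.\tag{7}$$

Let $T$ be the first $k$ with $G\notin K_k$, and let $p=P(T\le m)$. The size of the test is at most $p$. A coordinate that exceeds a threshold at a convex combination of two points exceeds it at one of them. Hence

$$N(y_T)\ge1/q-e^2b\quad\text{on }\{T\le m\}.\tag{8}$$

For $0<x\le x'$ and $\lambda=1-x/x'$, (7) and (G1) give

$$g_{K_k}(x)\ge g_{K_k}(x')^{1-\lambda}(1-1/b)^\lambda\ge g_{K_k}(x')-2\lambda/b .$$

With the coupling (4), this yields

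$$Q^i_{y_{k+1}}(K_k)-Q^i_{y_k}(K_k)\le\frac2b\log\frac{t(y_{k+1})}{t(y_k)}.$$

Apply (2) and (3) with $W=\{k:\tau_i<t(y_k)<L^3\tau_i\}$. We obtain

$$E[(N-N^--N^+)(y_T);\,T\le m]\le1+6(\log L)/b .$$

By Lemma 2(a),

$$E[\sup N^-\wedge q^{-1};\,T\le m]\le\int_0^\infty\min(p,Cv^{-2})\,dv\le C\sqrt p .$$

Combining these bounds with (8) and Lemma 2(b),

$$(1/q-e^2b-1)(p-Cq^2)\le1+6(\log L)/b+C\sqrt p .$$

This first gives $p\le Cq$. Substituting back gives $p\le q+Cq^{3/2}\sqrt{\log L}$. ∎

## 5. Proof of Theorem 1(a)

### 5.1 A smoothed threshold

We replace the BH threshold by a smoothed one that gives a small bonus for large values of $N$. The bonus ensures that smoothing does not lose those values.

Let $h=1/L$. Let $\eta\le L^{-5}$ satisfy $\Lambda:=\log(1/\eta)\le L^{1/4}$, and put $\kappa=L\eta$.

Define $\tilde F,\tilde N,\tilde\psi$ like $F,N,\psi$, but with each indicator $1\{s\ge y\}$ replaced by $\chi(s-y)$, where $\chi(v)=\min(1,v_+/\eta)$. Then

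$$\psi(y+\eta)-\eta\le\tilde\psi(y)\le\psi(y),\qquad e^{-\eta}N(y+\eta)\le\tilde N(y)\le N(y).\tag{9}$$

Write $[x]$ for $x$ clipped to $[0,L+1]$, and set

$$\nu(y)=\sup_{z\le y}\big\{[\log\tilde N(z)]-L^2(y-z)\big\}.$$

For $r$ in the grid $h\mathbb Z$, define

$$K_r^\ell=\Big\{\sup_{y\le r+4h}\big(\tilde\psi(y)+\kappa\nu(y)\big)<\ell\Big\}.$$

Let $T_\ell$ be the first grid point $r$ with $G\notin K^\ell_r$. Put $I(\ell)=E[N(T_\ell)\wedge e^{L+1}]$, with $N(\infty)=0$. For $\ell\in[0,1]$ we have $T_\ell\ge L-1$ and $K^\ell_r\subset\{\psi(r)\le2\}$.

**Proposition.** $\displaystyle\int_0^1\big(I(\ell)-c\sqrt L\big)_+\,d\ell\le CL^{1/3}\log L$.

*Proof of Theorem 1(a), given the Proposition.* With $\sup\emptyset=0$, define

$$M_\varepsilon(\ell)=\sup\{N(y):|\psi(y)-\ell|\le\varepsilon\},\qquad J_\varepsilon(\ell)=\int_1^{L+1}e^vP(M_\varepsilon(\ell)>e^v)\,dv .$$

By (1), $\mathrm{FDR}(qe^{-\ell})/(qe^{-\ell})\le e+J_\varepsilon(\ell)$ for every $\varepsilon>0$.

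For $v\in[1,L+1]$ put $b_v=\kappa v-3\eta\in[0,2L^2\eta]$. We claim that

$$M_\eta(\ell-b_v)>e^v\ \Longrightarrow\ N(T_\ell)\ge e^{v-8h}.\tag{10}$$

Take $y$ with $N(y)>e^v$ and $2\eta\le\psi(y)-\ell+\kappa v\le4\eta$. By (9), $\tilde\psi+\kappa\nu\ge\ell$ at $y-\eta$. So this continuous function first reaches $\ell$ at some $y^*\le y$. There $\tilde\psi(y^*)\le\ell-\kappa v+4\eta$, and hence $\nu(y^*)\ge v-4h$.

It follows that $\tilde N(z)\ge e^{v-4h}$ for some $z\in[y^*-2h,y^*]\subset[T_\ell,T_\ell+4h]$. Since $e^{-z}N(z)$ is nonincreasing, (10) follows.

Consequently

$$J(\ell):=\int_1^{L+1}e^vP(M_\eta(\ell-b_v)>e^v)\,dv\le e^{8h}I(\ell).$$

By (6) the integrand is at most $e^2$. So shifting $\ell$ costs little:

$$\Big|\int_0^1J-\int_0^1J_\eta\Big|\le CL^3\eta\le1.$$

With $\eta=L^{-5}$, the Proposition now gives $\int_0^1J_{L^{-5}}\le C\sqrt L$.

The function $J_\varepsilon$ is nondecreasing in $\varepsilon$. By pigeonhole, one of the admissible values $\eta=L^{-5-3k}$, $1\le k\le\lceil L^{1/6}\rceil$, satisfies $\int_0^1(J_{L^3\eta}-J_\eta)\le CL^{1/3}$. For this $\eta$ we have $J_{L^3\eta}\ge J$ pointwise, and

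$$\frac{\mathrm{FDR}(qe^{-\ell})}{qe^{-\ell}}\le e+e^{8h}I(\ell)+\big(J_{L^3\eta}(\ell)-J(\ell)\big).$$

The last term is nonnegative and has integral at most $CL^{1/3}$. Apply the Proposition once more. ∎

The rest of this section proves the Proposition.

### 5.2 Approximate convexity

For $R\le\infty$, let $B(R)=\{\psi(R)\le5,\ \Theta\le2L\}$.

**Lemma 3.** *For $\ell\in[0,1]$ and $0<\lambda\le1/2$,*

$$(1-\lambda)K^\ell_r+\lambda B(R)\subset K_r^{\ell+\omega},\qquad\omega=C(\Lambda\lambda+e^{r-R}).$$

*Proof.* Let $w=(1-\lambda)w'+\lambda w''$ with $w'\in K^\ell_r$ and $w''\in B(R)$. Let $\sigma,\sigma',\sigma''$ be the values of one score at these three points. By convexity, $\sigma\le(1-\lambda)\sigma'+\lambda\sigma''$.

For $D\ge0$ put $y'=y-\lambda D/(1-\lambda)$. Then

$$\sigma-y\le(1-\lambda)(\sigma'-y')+\lambda(\sigma''-y-D).$$

The function $\chi$ is nondecreasing and subadditive, and $\chi((1-\lambda)v)\le\chi(v)$. Therefore

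$$\chi(\sigma-y)\le\chi(\sigma'-y')+\frac\lambda\eta\int_0^{\eta/\lambda}1\{\sigma''\ge y+D+v\}\,dv.\tag{11}$$

At $w''$ we have $F(z)\le e^{L+5}(e^{-z}+e^{-R})$ for all $z$. Sum (11) over all $j$, with $D=\Lambda$. This gives

$$e^{\tilde\psi(y;w)}\le e^{2\lambda\Lambda}e^{\tilde\psi(y;w')}+e^5(\lambda+e^{y-R}).$$

Hence

$$\tilde\psi(y;w)\le\max(\tilde\psi(y;w'),-1)+C(\Lambda\lambda+e^{y-R}).$$

At $w''$ we also have $N\le e^{2L+2}$. Sum (11) over the scores $s(Z_i)$, $i\in H$, with $D=3L$. This gives $\tilde N(y;w)\le e^{6\lambda L}\tilde N(y';w')+\lambda$, where $y-y'\le6\lambda L$. Hence

$$\nu(y;w)\le\nu(y';w')+7\lambda L\le\nu(y;w')+7\lambda L^3 .$$

Add the bound for $\tilde\psi$ to $\kappa$ times the bound for $\nu$. The lemma follows because $\kappa\le L^{-4}$ and $-1+\kappa\nu\le-1/2$. ∎

### 5.3 The common directions

Let $\Delta=a/\lceil L^{1/3}\rceil$, which is of order $L^{1/6}$, and let $\mathcal D=\{\Delta,2\Delta,\dots,a\}$. For $d\in\mathcal D$ define

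$$R_d=\max\{R\le\infty:\gamma(\psi(R)\le5)\ge2e^{-d^2/2}\},$$

$$R_*=\max\{R\le\infty:\gamma(\psi(R)\le2)\ge2q\}.$$

The maxima exist by continuity of $\psi$, and all are at least $L$. The numbers $R_d$ are nondecreasing in $d$, and $R_*\le R_a$. By (6), $\gamma(B(R_d))>e^{-d^2/2}$.

Call a pair $(i,r)$ *active* if $i\in H$, $r\in[L,R_*]$ is a grid point, and $Q^i_{r+h}(\psi(r)\le2)\ge1/L$.

**Lemma 4.** *If $R_d<\infty$, there is a unit vector $\xi_d$ such that*

$$t(r)\langle u_i,\xi_d\rangle\ge d-\log L$$

*for every active pair $(i,r)$ with $r\ge R_d+2\log R_d$.*

*Proof. Step 1.* Fix an active pair, and write $t=t(r)$ and $A_k=\{\psi(r)\le k\}$. We show that

$$\gamma(A_3-tu_i)=\int g_{A_3}(x)\varphi(x-t)\,dx\ge L^{-3}.\tag{12}$$

The density of $Z_i$ under $Q^i_{r+h}$ is at most $Ct\,\varphi(x-t)$. This proves (12) when $t\le3a$.

Suppose $t>3a$. Since $Q^i_{r+h}(Z_i>t+1)\le e^{h-t}\le1/(2L)$, some $x'\in[t,t+1]$ has $g_{A_2}(x')\ge1/(2L)$. Since $\gamma(A_2)\ge2q$, (G3) gives a point $(x_0,z_0)$ for $A_2$ in the disc of radius $a$.

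The exceedance count at a convex combination of two points is at most the sum of their counts. So $(1-\lambda)A_2+\lambda A_2\subset A_3$. Each $x\in[t-1,t]$ equals $(1-\lambda)x'+\lambda x_0$ with $\lambda\le1/a$. Then (G1) gives

$$g_{A_3}(x)\ge\Phi\big(\Phi^{-1}(1/(2L))-1\big)\ge L^{-2},$$

and (12) follows.

*Step 2.* Let $v$ lie in the convex hull of the points $t(r)u_i$ from the statement. We sparsify $v$ by Maurey's empirical method.

Group the points by $k=\lfloor r\rfloor$. Points of group $k$ have squared norm at most $2(k+1)$. By independent sampling, any convex combination of them is within distance $1$ of an average of $2(k+1)$ of them.

Doing this in each group gives a convex combination $\bar v=\sum_l\lambda_lt(r_l)u_{i_l}$ with $|v-\bar v|\le1$ and

$$\sum_le^{-r_l}\le\sum_{k\ge R_d+2\log R_d-1}2(k+1)e^{-k}\le e^{-R_d-1}.$$

Let $w=\sum_l\lambda_lw_l$ with $w_l\in\{\psi(r_l)\le3\}$, and let $y\le R_d+1$. Consider a score that is at least $y$ at $w$ and has values $\sigma_l$ at the $w_l$. By convexity, either some $\sigma_l\ge r_l$, or $\sum_l\lambda_l(\min(\sigma_l,r_l)-y+1)_+\ge1$. Therefore

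$$F(y;w)\le\sum_lF(r_l;w_l)+\sum_l\lambda_l\int_{y-1}^{r_l}F(z;w_l)\,dz\le e^{L+3}(1+e)e^{-y}.$$

So $w$ lies in $A:=\{\psi(R_d+1)\le5\}$. By (12) and (G1), $\gamma(A-\bar v)\ge L^{-3}$. By (G2) and the definition of $R_d$,

$$\bar\Phi\big(|\bar v|+\sqrt{6\log L}\big)\le\gamma(A)<2e^{-d^2/2}\le\bar\Phi(d-1).$$

Thus $|v|\ge d-2-\sqrt{6\log L}\ge d-\log L$. Take $\xi_d$ to be the direction of the point of the closed convex hull nearest the origin. If there are no such pairs, any unit vector will do. ∎

Let $\Xi$ be the set of these vectors $\xi_d$, and define $\rho_i$ as in Lemma 2(c).

### 5.4 One increment

Let $r$ be a grid point with $L+L^{1/4}\le r\le R_*$. Let $d=d(r)$ be the least element of $\mathcal D$ with $r\le R_d$. Put

$$t=t(r),\quad\delta_r=t(r+h)-t,\quad\lambda_r=\frac{\delta_r}{t-a},\quad\omega_r=C(\Lambda\lambda_r+e^{r-R_d}),$$

with $C$ as in Lemma 3. We have $t-a\ge L^{-1/3}$ and $\delta_r\le h/t$, so $\lambda_r\le1/L$. Let $f(t,d)=d/\sqrt{t^2-d^2}$.

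**Lemma 5.** *For $\ell\in[0,1]$,*

$$Q^i_{r+h}(K^\ell_r)-Q^i_r(K_r^{\ell+\omega_r})\le1\{(i,r)\text{ active}\}\,\varphi(0)\,\delta_rf(t,d)+C\lambda_r .$$

*Proof.* Take $(x_0,z_0)$ from (G3) for $B(R_d)$, and couple $x\le x'$ as in (4). Then $x=(1-\lambda)x'+\lambda x_0$ with $\lambda\le\delta_r/(t-x_0)\le\lambda_r$.

Write $g=g_{K_r^{\ell+\omega_r}}(x)$ and $g'=g_{K^\ell_r}(x')$. Lemma 3 and (G1) give

$$g\ge\Phi\big((1-\lambda)\Phi^{-1}(g')+\lambda z_0\big)\ge g'-C\lambda-\varphi(0)\lambda|z_0| .$$

On the disc of radius $d$ we have $|z_0|/(t-x_0)\le f(t,d)$, the slope of a tangent from $(t,0)$. Averaging over the coupling proves the bound for active pairs.

The logarithmic form of (G1) gives $g\ge g'\,\Phi(-a)^\lambda\ge g'(1-2L\lambda_r)$. For an inactive pair, the mean of $g'$ is $Q^i_{r+h}(K_r^\ell)\le1/L$. So the difference is at most $2\lambda_r$. ∎

### 5.5 Summing the increments

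Let $W_i$ be the finite interval of grid points $r\in[L-1,R_*+1]$ with

$$\tau_i<t(r)<L^3\tau_i,\qquad\rho_it(r)<a+\log L .$$

By the definition of $R_*$, $P(T_\ell>R_*+1)\le2q$. So Lemma 2, (2) and (3) give

$$I(\ell)\le CL^{1/3}+\frac1m\sum_{i\in H}\sum_{r\in W_i}\big(Q^i_{r+h}(K^\ell_r)-Q^i_r(K^\ell_r)\big)_+.\tag{13}$$

Call $r$ *regular* if $L+L^{1/4}\le r\le R_*$ and $r\le R_{d(r)}-\log L$. Every increment in (13) is at most $h$, because $Q^i_r\ge e^{-h}Q^i_{r+h}$. The irregular points therefore contribute at most $CL^{1/3}\log L$.

For sums over the regular points of $W_i$,

$$\sum\lambda_r\le C\log L,\qquad\sum e^{r-R_{d(r)}}\le2|\mathcal D|.\tag{14}$$

The first bound follows by comparison with $\int dt/(t-a)$, since $t$ varies by a factor of at most $L^3$ and $t-a\ge L^{-1/3}$. The second is a geometric series for each $d$. Hence $\sum\omega_r\le CL^{1/3}$.

The map $\ell\mapsto Q^i_r(K^\ell_r)$ is nondecreasing with values in $[0,1]$. So $Q^i_r(K_r^{\ell+\omega_r})-Q^i_r(K_r^\ell)$ is nonnegative, and its integral over $\ell$ is at most $\omega_r$. Lemma 5 now gives

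$$I(\ell)\le\frac{\varphi(0)}m\sum_{i\in H}\Gamma_i+CL^{1/3}\log L+\mathcal R(\ell),\qquad\mathcal R\ge0,\quad\int_0^1\mathcal R\le CL^{1/3}.\tag{15}$$

Here $\Gamma_i$ is the sum of $\delta_rf(t(r),d(r))$ over the regular $r\in W_i$ with $(i,r)$ active. We split this sum into three parts. Always $f(t,d)\le\sqrt{a/(t-a)}$.

1. The points with $t\le a+\Delta$ contribute at most $C\sqrt{a\Delta}\le CL^{1/3}$.

2. Among the rest, consider those in some interval $(R_{d'},R_{d'}+2\log R_{d'})$, $d'\in\mathcal D$. Each interval has $\sum\delta_r\le C(\log L)/\sqrt L$, and $f\le\sqrt{a/\Delta}$ there. Together they contribute at most $C\log L$.

3. At the remaining points, $d\le\rho_it+2\Delta$. This is trivial if $d=\Delta$, and otherwise follows from Lemma 4 for $d-\Delta$. Also $\rho_i<1$, since $\rho_it<a+\log L<t$.

For $d\le a$ we have $\partial_df\le t^2(t^2-a^2)^{-3/2}$. So in the third part,

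$$f(t,d)\le\frac{\rho_i}{\sqrt{1-\rho_i^2}}+2\Delta\left(\frac{\sqrt a}{(t-a)^{3/2}}+\frac1{t-a}\right).\tag{16}$$

By $t>a+\Delta$ and (14), the second term contributes at most $C\sqrt{a\Delta}+C\Delta\log L\le CL^{1/3}$.

The first term vanishes if $\rho_i=0$. Otherwise $a+\Delta<t<(a+\log L)/\rho_i$, so the total of the $\delta_r$ is at most $(a+\log L)(1-\rho_i)/\rho_i$. The first term thus contributes at most

$$(a+\log L)\sqrt{\frac{1-\rho_i}{1+\rho_i}}\le a+\log L .$$

Hence $\Gamma_i\le a+CL^{1/3}$. Since $\varphi(0)a=\sqrt{L/\pi}$, (15) proves the Proposition for one-sided tests.

For two-sided tests, we claim that at least half of the indices $i\in H$ have $d(r)=\Delta$ throughout the third part. This is clear if $R_\Delta=\infty$. Otherwise, one index in each antipodal pair has $\langle u_i,\xi_\Delta\rangle\le0$. By Lemma 4 it has no active $r\ge R_\Delta+2\log R_\Delta$, which proves the claim.

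For these indices (16) holds without its first term, so $\Gamma_i\le CL^{1/3}$. This halves the leading constant and completes the proof of the Proposition and of Theorem 1(a). ∎

## 6. Proof of Theorem 1(b)

We adapt Lei's one-factor example [6] so that it works at all levels in $[q/e,q]$ at once. We return to the original tests. Let $\beta\in\{1,2\}$ be the number of tails and $p(t)=\beta\bar\Phi(t)$.

Put $z_k=k/L$, and let $k_0$ be the largest integer with $z_{k_0+1}\le a-1$. For small $\rho>0$ put $t_k=z_k/\rho$. Let $Z,\varepsilon_1,\varepsilon_2,\dots$ be independent standard normal variables.

For $1\le k\le k_0$, block $k$ consists of $\lceil mp(t_k)/q\rceil$ non-null statistics, all equal to $t_k+z_{k+1}-Z$. The other statistics are the nulls $\rho Z+\sqrt{1-\rho^2}\,\varepsilon_i$. We let $m\to\infty$ and then $\rho\to0$.

Define the *load* of a group at $t$ as the number of its $p$-values at most $p(t)$, divided by $mp(t)$. The BH cutoff at level $q'$ is the least $t$ at which the total load reaches $1/q'$. The null load at that cutoff equals $\mathrm{FDP}/q'$.

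Condition on $Z=z\in(z_k,z_{k+1})$. By the Glivenko–Cantelli theorem and $s'(x)=x+O(1)$, uniformly on $0\le t\le t_k+1$ the null load is

$$e^{\rho tz-\rho^2t^2/2}+o(1)\quad(\beta=1),\qquad\cosh(\rho tz)\,e^{-\rho^2t^2/2}+o(1)\quad(\beta=2).$$

Both main terms are at most $e^{z^2/2}\le e^{1/2-a}/q$. The blocks behave as follows.

- Each block $j<k$ lies a fixed distance below $t_j$, so its load tends to zero uniformly.
- The blocks $j\ge k$ have load $o(1)$ on $t\le t_k-1$.
- Block $k$ lies in $(t_k,t_k+1)$, a fixed distance above $t_k$, and its load at its own position tends to infinity.

So for all $q'\in[q/e,q]$ simultaneously, the cutoff eventually lies in $[t_k-1,t_k+1]$. Thus $\mathrm{FDP}/q'\ge\beta^{-1}e^{z_kz-z_k^2/2}-o(1)$. By Fatou's lemma,

$$\liminf\ \inf_{q'}\frac{\mathrm{FDR}(q')}{q'}\ge\frac1\beta\sum_{k\le k_0}\int_{z_k}^{z_{k+1}}\varphi(z-z_k)\,dz\ge\frac{(a-2)\varphi(1/L)}\beta\ge c\sqrt L-1 .$$

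This proves Theorem 1(b). ∎

**Remark on the exceptional levels.** The proof of Theorem 1(a) uses the non-null scores only through their convexity in $G$. It therefore allows arbitrary non-null variances. In that larger class, exceptional levels do occur.

To see this, take $\beta=2$ above and replace block $k$ by two half-blocks equal to $t_k+(z_{k+1}\pm Z)/(10at_k)$. Suppose $z_k+L^{-2}<|Z|<z_{k+1}$. The earlier blocks have total load at most $q^{-1}\exp(-1/(10aL^2))+o(1)$, which stays below $1/q$ after adding the nulls. Block $k$ has load at least $1/q$ at $t_k$.

So at level exactly $q$ both signs of $Z$ contribute, and the two-sided constant doubles. Any proof of Lei's conjecture at every fixed level must therefore use the unit variance of the non-null statistics.
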